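\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of sharp stability for the interaction energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yan and Yao proved that the gain in interaction energy under symmetric decreasing rearrangement controls the $L^1$ asymmetry of a general density, with the sharp exponent. We give a short proof of their theorem in all dimensions, with an explicit constant. The longest part of the original argument, a reduction to densities with bounded support, is replaced by the fact that the projection onto a ball does not increase distances. We also give a short proof of their estimate in the 2-Wasserstein distance.
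\end{abstract}
\maketitle

\section{Introduction}

Given a radially decreasing potential $W$ on $\R^n$, the interaction energy of a nonzero density $\rho\in L^1_+(\R^n)\cap L^\infty(\R^n)$ is
\[
\E_W[\rho]:=\int_{\R^n}\int_{\R^n}\rho(x)\rho(y)W(x-y)\,dxdy.
\]
By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, passing to the symmetric decreasing rearrangement $\rho^*$ cannot lower the energy:
\begin{equation}\label{riesz}
\E_W[\rho^*]\ge \E_W[\rho].
\end{equation}
The stability problem is to bound the gap in \eqref{riesz} from below in terms of the asymmetry
\[
\delta(\rho):=\inf_{a\in\R^n}\frac{\|T_a\rho-\rho^*\|_1}{2\|\rho\|_1},\qquad\text{where } T_a\rho:=\rho(\cdot+a).
\]
The main examples are the power laws $W_k(x):=-|x|^k/k$, with $W_0(x):=-\log|x|$.

The earliest results concern characteristic functions, for which the sharp estimate reads
\begin{equation}\label{sets}
\E_{W_k}[1_{D^*}]-\E_{W_k}[1_D]\ge c(n,k)\,|D|^{2+\frac kn}\,\delta(1_D)^2.
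\end{equation}
Burchard and Chambers \cite{BC} proved \eqref{sets} for the Coulomb energy in $\R^3$. The range $1-n<k<0$ is due to Fusco and Pratelli \cite{FP} and to Burchard and Chambers \cite{BC2}. Frank and Lieb \cite{FL} covered a wider range of $k$ by means of Christ's sharpened Riesz--Sobolev inequality \cite{Christ}.

General densities were treated by Yan and Yao \cite{YY}. They observed that one can split off a quadratic part of $W$, whose energy is a second moment. This works quickly if $\rho$ lives in a ball of controlled radius. Their main theorem, however, restricts only the support of $\rho^*$, and most of its proof is spent on the mass of $\rho$ that lies far away. That mass is moved inward by a measure-preserving map, the change of energy is estimated on six regions of $\R^n\times\R^n$, and the asymmetries of the two densities are compared. Three cases have to be distinguished along the way. Meyer \cite{Meyer}, who extended the Wasserstein estimate of \cite{YY}, also relocates the distant mass. See \cite{CJY,Meyer} for applications to the Euler equation.

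The purpose of this paper is to prove the theorem of Yan and Yao without this reduction. We are not aware of an earlier proof, in the same generality, other than the original one.

\subsection{Results}
The hypotheses on the potential are those of \cite{YY}:

\smallskip
\noindent\textbf{(W1)} $W(x)=w(|x|)$ belongs to $C^1(\R^n\setminus\{0\})\cap L^1_{loc}(\R^n)$.

\noindent\textbf{(W2)} $w'$ is negative on $(0,\infty)$.

\noindent\textbf{(W3)} $-w'(r)/r$ has a positive lower bound on $(0,1)$.

\smallskip
\noindent Together they imply that for every $R>0$,
\[
\lambda(W,R):=\inf_{0<r<2R}\frac{-w'(r)}{r}>0.
\]
They hold for $W_k$ with $k\in(-n,2]$, and then $\lambda(W_k,R)=(2R)^{k-2}$. The following is \cite[Theorem 1.1]{YY}, with an explicit constant.

\begin{theorem}\label{thm1}
Let $W$ satisfy \textbf{\textup{(W1)}}--\textbf{\textup{(W3)}}, and set $c_n:=(2n\omega_n^{2/n})^{-1}$, where $\omega_n=|B(0,1)|$. Suppose that $\rho\in L^1_+(\R^n)\cap L^\infty(\R^n)$ is nonzero and $\supp\rho^*\subset \overline{B(0,R)}$. If $n\ge2$, or if $n=1$ and $\rho$ is a multiple of a characteristic function, then
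\begin{equation}\label{main}
\E_W[\rho^*]-\E_W[\rho]\ge c_n\,\lambda(W,R)\,\|\rho\|_1^{2+\frac2n}\|\rho\|_\infty^{-\frac2n}\,\delta(\rho)^2.
\end{equation}
For an arbitrary such $\rho$ in dimension one, the same bound holds with $\delta(\rho)^3$ in place of $\delta(\rho)^2$.
\end{theorem}

\noindent\textbf{Remarks.} 1. The density $\rho$ may have unbounded support, and it need not have a center of mass. For $k\in(-n,2]$ we have $c_n\lambda(W_k,R)\ge 2^{-n-2}c_nR^{k-2}$, which is the form $c(n)R^{k-2}$ asserted in \cite{YY}. The exponent $3$ for $n=1$ is optimal by \cite[Remark 3.4]{YY}.

2. The proof in \cite{YY} gives a constant $c(n)\lambda(W,20R)$. Here the radius is not enlarged, and $c_n\ge(4\pi e)^{-1}$ in every dimension, because $\pi^{n/2}=\int e^{-|x|^2}dx\ge e^{-n/2}\omega_n(n/2)^{n/2}$.

\medskip
We also reprove the companion estimate \cite[Theorem 1.2]{YY} for the 2-Wasserstein distance $d_2$, with the same constant. It plays no role in the proof of Theorem~\ref{thm1}.

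\begin{theorem}\label{thm2}
Let $W$ satisfy \textbf{\textup{(W1)}}--\textbf{\textup{(W3)}}. If $\rho$ is a bounded probability density supported in $B(0,R)$, with center of mass $x_0$, then
\[
\E_W[\rho^*]-\E_W[\rho]\ge\lambda(W,R)\,d_2(T_{x_0}\rho,\rho^*)^2.
\]
\end{theorem}

\subsection{Strategy of proof}
Let $P$ be the nearest-point projection onto $\overline{B(0,R)}$, so that $P(x)=x$ for $|x|\le R$ and $P(x)=Rx/|x|$ otherwise. Like every projection onto a closed convex set, $P$ is $1$-Lipschitz. Its image has diameter $2R$, so
\begin{equation}\label{key}
\min\{|x-y|,2R\}\ge|P(x)-P(y)|,\qquad\text{with equality if } |x|,|y|\le R.
\end{equation}
As in \cite{YY}, Riesz's inequality reduces the problem to the kernel given by the square of the left side. The new step is to replace this kernel by $|P(x)-P(y)|^2$. For $\rho^*$ nothing changes, and for $\rho$ the inequality has the right direction, wherever the mass is located. We translate $\rho$ so that $\int P\rho\,dx=0$ and expand the square. What remains is the truncated second moment
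\[
Q[\rho]:=\int_{\R^n}|P(x)|^2\rho(x)\,dx=\int_{\R^n}\min\{|x|,R\}^2\rho(x)\,dx,
\]
which is linear in $\rho$ and can be estimated one level set at a time. Beyond basic real analysis, the only result used for Theorem~\ref{thm1} is \eqref{riesz} itself.

Apart from the use of \eqref{key}, the ingredients are known. The splitting of $W$ and the expansion of the square are taken from \cite{YY}. The level-set estimate is a one-sided variant of those in \cite[Lemma 1]{BC}, \cite{Lemou} and \cite[Lemmas 3.1--3.2]{YY}. Centering by a radial vector field whose length is constant outside a ball is Weinberger's device from the Neumann eigenvalue problem \cite{Weinberger}. We find the center by minimization, as in \cite{Laugesen}; for our field it is Huber's estimator of location \cite{Huber}. All these steps are proved below.

For Theorem~\ref{thm2}, the argument of \cite{YY} applies displacement convexity to the optimal map of each level set, and then superposes the transport plans. We work with the dual problem, where it suffices to average over spheres and apply Urysohn's inequality.

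\subsection{Organization of the paper}
Section~\ref{sec2} passes from the energy to $Q$, and Section~\ref{sec3} completes the proof of Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~\ref{sec4}.

\subsection{Notations and conventions}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, $t_+:=\max\{t,0\}$, and $M_2[\mu]:=\int|x|^2\mu\,dx$. The open ball about the origin with the volume of $D$ is $D^*$. Thus $\{\rho^*>h\}=\{\rho>h\}^*$ for $h>0$.

We use \eqref{riesz} for radially nonincreasing kernels $V\in L^1_{loc}(\R^n)$ of arbitrary sign. For $\rho$ as in Theorem~\ref{thm1}, $\E_V[\rho^*]$ is finite and $\E_V[\rho]\in[-\infty,\infty)$. This version of \eqref{riesz} follows from the one for nonnegative kernels vanishing at infinity: apply the latter to $(V-t)_+$ with $t>\inf V$, add $t\|\rho\|_1^2$ to both sides, and let $t\downarrow\inf V$ using monotone convergence.

\section{Reducing to a truncated second moment}\label{sec2}

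We first choose the translation.

\begin{lemma}\label{lem_center}
For every nonzero $\rho\in L^1_+(\R^n)$ there is $a\in\R^n$ such that $\int P\,T_a\rho\,dx=0$.
\end{lemma}

\begin{proof}
The function $H(x):=\int_0^{|x|}\min\{s,R\}\,ds$ is $C^1$ with $\nabla H=P$. Set
\[
F(a):=\int_{\R^n}\big(H(x-a)-H(x)\big)\rho(x)\,dx.
\]
Since $H$ is $R$-Lipschitz, dominated convergence shows that $F$ is $C^1$ and that $F(a)/|a|\to R\|\rho\|_1>0$ as $|a|\to\infty$. Hence $F$ has a minimum point $a$, and there $0=-\nabla F(a)=\int P(x-a)\rho(x)\,dx$.
\end{proof}

The next lemma takes the place of the entire reduction to bounded support.

\begin{lemma}\label{lem_reduce}
Let $W$, $\rho$ and $R$ be as in Theorem~\ref{thm1}, and suppose that $\int P\rho\,dx=0$. Then
\[
\E_W[\rho^*]-\E_W[\rho]\ge\lambda(W,R)\,\|\rho\|_1\big(Q[\rho]-Q[\rho^*]\big).
\]
\end{lemma}

\begin{proof}
Write $\lambda:=\lambda(W,R)$ and $\phi(x):=\min\{|x|,2R\}^2$. The kernel $W+\frac\lambda2\phi$ is radially nonincreasing, since $w'(r)+\lambda r\le0$ for $r<2R$ and $w'(r)<0$ for $r>2R$. Riesz's inequality for this kernel says that
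\begin{equation}\label{split}
\E_W[\rho^*]-\E_W[\rho]\ge\frac\lambda2\big(\E_\phi[\rho]-\E_\phi[\rho^*]\big).
\end{equation}
By \eqref{key},
\[
\E_\phi[\rho]\ge\iint|P(x)-P(y)|^2\rho(x)\rho(y)\,dxdy
=2\|\rho\|_1Q[\rho]-2\Big|\int P\rho\,dx\Big|^2=2\|\rho\|_1Q[\rho].
\]
The same computation applies to $\rho^*$, because $P$ is odd and $\rho^*$ is even. For $\rho^*$ its first step is an equality, since $\supp\rho^*\subset\overline{B(0,R)}$. Thus $\E_\phi[\rho^*]=2\|\rho\|_1Q[\rho^*]$, and the lemma follows from \eqref{split}.
\end{proof}

\section{Stability in the $L^1$ distance}\label{sec3}

The truncation in $Q$ does no harm, because the holes that a set $D$ leaves inside $D^*$ already give a quadratic gain.

\begin{lemma}\label{lem_set}
If $D\subset\R^n$ is measurable and $0<|D|\le|B(0,R)|$, then
\[
Q[1_D]-Q[1_{D^*}]\ge c_n|D|^{\frac2n-1}\,|D^*\setminus D|^2.
\]
\end{lemma}

\begin{proof}
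Write $D^*=B(0,r)$ and $A:=D^*\setminus D$. The set $D\setminus D^*$ has volume $|A|$, and $|P|\ge r$ on it because $r\le R$. Therefore
\[
Q[1_D]-Q[1_{D^*}]\ge\int_A(r^2-|x|^2)\,dx\ge r\int_A(r-|x|)\,dx
=r\int_0^\infty\big|\{x\in A:|x|<r-t\}\big|\,dt.
\]
The shell $\{r-t\le|x|<r\}$ has volume at most $n\omega_nr^{n-1}t$. So the right side is at least
\[
r\int_0^\infty\big(|A|-n\omega_nr^{n-1}t\big)_+\,dt=\frac{|A|^2}{2n\omega_nr^{n-2}}=c_n|D|^{\frac2n-1}|A|^2.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm1}}}]
The statement is invariant under translations of $\rho$, so by Lemma~\ref{lem_center} we may assume $\int P\rho\,dx=0$. Put $m:=\|\rho\|_1$, $M:=\|\rho\|_\infty$ and $\delta:=\delta(\rho)$. For $0<h<M$ let
\[
D_h:=\{\rho>h\},\qquad v_h:=|D_h|,\qquad \alpha_h:=|D_h^*\setminus D_h|=|\{\rho\le h<\rho^*\}|.
\]
Then $0<v_h\le|B(0,R)|$, and Fubini's theorem gives
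\[
\int_0^Mv_h\,dh=m,\qquad\int_0^M\alpha_h\,dh=\int_{\R^n}(\rho^*-\rho)_+\,dx=\frac12\|\rho-\rho^*\|_1\ge m\delta.
\]
Since $Q[\rho]-Q[\rho^*]=\int_0^M(Q[1_{D_h}]-Q[1_{D_h^*}])\,dh$, Lemmas~\ref{lem_reduce} and~\ref{lem_set} yield
\begin{equation}\label{J}
\E_W[\rho^*]-\E_W[\rho]\ge c_n\lambda(W,R)\,mJ,\qquad\text{where } J:=\int_0^Mv_h^{\frac2n-1}\alpha_h^2\,dh.
\end{equation}

If $n\ge2$, H\"older's inequality with the weights $\frac12$, $\frac12-\frac1n$, $\frac1n$ gives
\[
m\delta\le\int_0^M\Big(v_h^{\frac2n-1}\alpha_h^2\Big)^{\frac12}\,v_h^{\frac12-\frac1n}\,dh\le J^{\frac12}\,m^{\frac12-\frac1n}M^{\frac1n},
\]
that is, $J\ge m^{1+\frac2n}M^{-\frac2n}\delta^2$.

If $n=1$, then $v_h\ge\alpha_h$ and Jensen's inequality give $J\ge\int_0^M\alpha_h^3\,dh\ge m^3M^{-2}\delta^3$. If moreover $\rho=M1_D$, then $v_h=m/M$, and so $J=\frac mM\int_0^M\alpha_h^2\,dh\ge m^3M^{-2}\delta^2$.

Inserting these bounds in \eqref{J} proves all the assertions.
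\end{proof}

\section{Stability in the 2-Wasserstein distance}\label{sec4}

This section relies on three classical facts. Let $K=\overline{B(0,L)}$, and let $\mu,\nu$ be probability densities supported in $K$. Kantorovich duality \cite[Theorem 1.3]{Villani} states that
\begin{equation}\label{dual}
d_2(\mu,\nu)^2=M_2[\mu]+M_2[\nu]-2\inf_{u,v}\Big(\int u\nu\,dx+\int v\mu\,dy\Big),
\end{equation}
where $u,v\in C(K)$ range over the pairs with $u(x)+v(y)\ge x\cdot y$ on $K\times K$.

Next, let $v_*(x):=\min\{t:|\{v\le t\}|\ge\omega_n|x|^n\}$, for $0<|x|<L$, be the symmetric increasing rearrangement of $v\in C(K)$. The Hardy--Littlewood inequality $\int fg\le\int f^*g^*$ \cite[Theorem 3.4]{LL}, applied to $(\max v-v)1_K$ and $\mu$, gives
\begin{equation}\label{HL}
\int v\mu\,dx\ge\int v_*\mu^*\,dx.
\end{equation}

Finally, let $\sigma$ be the uniform probability measure on the unit sphere. Urysohn's inequality (see \cite[Chapter 7]{Schneider}), applied to the convex hull of a nonempty compact set $S\subset\R^n$, gives
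\begin{equation}\label{urysohn}
\int\max_{y\in S}\,(\theta\cdot y)\,d\sigma(\theta)\ge(|S|/\omega_n)^{1/n}.
\end{equation}

From these we obtain the compactly supported case of \cite[Proposition 4.1]{YY}, which is all that Theorem~\ref{thm2} requires.

\begin{proposition}\label{prop}
Every compactly supported probability density $\mu$ satisfies
\[
M_2[\mu]-M_2[\mu^*]\ge d_2(\mu,\mu^*)^2.
\]
\end{proposition}

\begin{proof}
Choose $K$ containing the supports of $\mu$ and $\mu^*$, and let $u,v$ be admissible in \eqref{dual}. Fix $s\in(0,L)$, and let $t$ be the value of $v_*$ on the sphere of radius $s$. The compact set $S:=\{y\in K:v(y)\le t\}$ has volume at least $\omega_ns^n$, and
\[
u(x)+v_*(x)\ge\max_{y\in S}\big(u(x)+v(y)\big)\ge\max_{y\in S}\,(x\cdot y)\qquad\text{for }|x|=s.
\]
By \eqref{urysohn}, the mean of $u+v_*$ over this sphere is at least $s^2$. Since $\mu^*$ is radial, this and \eqref{HL} give
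\[
\int u\mu^*\,dx+\int v\mu\,dy\ge\int(u+v_*)\mu^*\,dx\ge M_2[\mu^*].
\]
Now apply \eqref{dual} with $\nu=\mu^*$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm2}}}]
We conclude as in \cite{YY}. Inequality \eqref{split} did not use the centering of $\rho$. Both $\rho$ and $\rho^*$ vanish outside $B(0,R)$, so on its right side $\phi(x-y)$ may be replaced by $|x-y|^2$. Expanding the square gives $\E_\phi[\rho]=2M_2[T_{x_0}\rho]$ and $\E_\phi[\rho^*]=2M_2[\rho^*]$. By Proposition~\ref{prop},
\[
\E_W[\rho^*]-\E_W[\rho]\ge\lambda(W,R)\big(M_2[T_{x_0}\rho]-M_2[\rho^*]\big)\ge\lambda(W,R)\,d_2(T_{x_0}\rho,\rho^*)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A.~Burchard and G.~R. Chambers. Geometric stability of the Coulomb energy. \emph{Calc. Var. Partial Differential Equations}, 54:3241--3250, 2015.

\bibitem{BC2} A.~Burchard and G.~R. Chambers. A stability result for Riesz potentials in higher dimensions. arXiv:2007.11664.

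\bibitem{CJY} K.~Choi, I.-J. Jeong and Y.~Yao. Stability of vortex quadrupoles with odd-odd symmetry. arXiv:2409.19822.

\bibitem{Christ} M.~Christ. A sharpened Riesz--Sobolev inequality. arXiv:1706.02007.

\bibitem{FL} R.~L. Frank and E.~H. Lieb. Proof of spherical flocking based on quantitative rearrangement inequalities. arXiv:1909.04595.

\bibitem{FP} N.~Fusco and A.~Pratelli. Sharp stability for the Riesz potential. \emph{ESAIM Control Optim. Calc. Var.}, 26:113, 2020.

\bibitem{Huber} P.~J. Huber. Robust estimation of a location parameter. \emph{Ann. Math. Statist.}, 35:73--101, 1964.

\bibitem{Laugesen} R.~S. Laugesen. Well-posedness of Weinberger's center of mass by euclidean energy minimization. arXiv:2003.09071.

\bibitem{Lemou} M.~Lemou. Extended rearrangement inequalities and applications to some quantitative stability results. \emph{Comm. Math. Phys.}, 348:695--727, 2016.

\bibitem{LL} E.~H. Lieb and M.~Loss. \emph{Analysis}, 2nd edition. American Mathematical Society, 2001.

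\bibitem{Meyer} D.~Meyer. Long time confinement of multiple concentrated vortices. arXiv:2506.01477.

\bibitem{Schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd edition. Cambridge University Press, 2014.

\bibitem{Villani} C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\bibitem{Weinberger} H.~F. Weinberger. An isoperimetric inequality for the $N$-dimensional free membrane problem. \emph{J. Rational Mech. Anal.}, 5:633--636, 1956.

\bibitem{YY} X.~Yan and Y.~Yao. Sharp stability for the interaction energy. \emph{Arch. Ration. Mech. Anal.}, 246:603--629, 2022. Numbering refers to arXiv:2008.07502.

\end{thebibliography}

\end{document}
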